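\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\EG}{\mathrm{E}}

\title{Tilting, walls and geodesics which leave faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support $\tau$-tilting modules of a finite-dimensional algebra are the vertices of an exchange graph, and those with a prescribed summand span a face of it. The graph has the non-leaving-face property if a shortest path between two vertices of a face always stays in that face. This holds for all cluster algebras and all finite Coxeter groups. We show that it fails for $\tau$-tilting finite algebras, and that no quantitative weakening of it holds for them either: for each $N$ there is such an algebra with three simple modules, the least number possible, having two vertices at distance $N+2$ in a face but at most $7$ in the whole graph.

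The property also fails for representation-finite gentle algebras. We give a family in which distance within a face can be quadratic in the true distance, and show that this rate is optimal for the family.
\end{abstract}

\section{Introduction}

Sleator, Tarjan and Thurston proved in \cite{STT} that a shortest sequence of flips between two triangulations of a polygon never removes a diagonal common to both. Equivalently, a geodesic in the graph of the associahedron stays in every face containing its ends. Ceballos and Pilaud \cite{CP} named this the non-leaving-face property and established it in the other classical types. Williams \cite{Wi} proved it uniformly for the associahedra and permutahedra of all finite Coxeter groups, Br\"ustle and Zhang \cite{BZ} proved it for marked surfaces, and Fu, Geng and Liu \cite{FGL} for the exchange graphs of all cluster algebras.

Any finite-dimensional algebra $A$ has an exchange graph $\EG(A)$, which records the mutations of its support $\tau$-tilting modules \cite{AIR}, or equivalently the simple tilts between finite length intermediate hearts in its derived category \cite{BY}. Associahedra arise in this way from path algebras and permutahedra from preprojective algebras, so one asks whether the above results are instances of a theorem about $\EG(A)$. The question was taken up by Fu, Geng, Liu and Zhou \cite{FGLZ}; see also \cite{CWZ}. They proved a weaker statement for gentle algebras: two vertices of a face can be joined by \emph{some} path in the face. The same is true when $A$ is $\tau$-tilting finite, i.e.\ when $\EG(A)$ is finite, by Jasso's reduction theorem \cite{Ja}. As far as I know, the non-leaving-face property itself has remained undecided for both classes.

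We show that it is false for both. Theorem~\ref{three} gives $\tau$-tilting finite monomial algebras $\Lambda_N$, each with three simple modules, for which $\EG(\Lambda_N)$ has a $(2N+4)$-gonal face with two opposite vertices joined by a path of length $7$. Thus distance in a face is not bounded by any function of the true distance and the number of simples. Three simples is optimal, since with two or fewer every proper face is a vertex or an edge. Theorem~\ref{gentle} gives representation-finite gentle algebras $\Gamma_m$, with $2m-2$ simples, having two vertices at distance $\binom m2$ in a face but at most $8m-12$ in $\EG(\Gamma_m)$. For large $m$ the diameter of this face exceeds that of the entire graph. Proposition~\ref{upper} shows that for these algebras the discrepancy is never more than quadratic.

The closest earlier counterexamples I know of are graph associahedra, for which Manneville and Pilaud \cite{MP} observed that the property can fail. The second family bypasses a permutahedral face in a similar way, and its diameter is estimated by the halving argument used for tree associahedra in \cite{CLP}; see also \cite{Be}. The first family uses a different mechanism. The short path runs alongside the wall of a simple module, going the long way round the origin, and changes sides so as to dodge each of the large pencils of walls which end there.

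In \S\ref{theory} we recall how $\EG(A)$ is described by King stability and note how to read off distances from the walls. Nothing in that section is new. The two families are treated in \S\ref{sec three} and \S\ref{sec gentle}, which are independent of one another.

\section{Exchange graphs and stability}
\label{theory}

Throughout, $A$ is a basic finite-dimensional algebra over an algebraically closed field $k$, with simple modules $S_1,\ldots,S_n$. Modules are finite-dimensional and are viewed as representations $V=(V_1,\ldots,V_n)$ of a bound quiver. Paths are composed from right to left. A \emph{brick} is a module with endomorphism ring $k$.

\subsection{Exchange graphs}

A pair $(M,P)$ of modules is \emph{$\tau$-rigid} if $P$ is projective and $\mathrm{Hom}(M,\tau M)=0=\mathrm{Hom}(P,M)$. We consider only basic pairs, up to isomorphism. Such a pair is \emph{support $\tau$-tilting} if it has $n$ indecomposable summands in all. The support $\tau$-tilting pairs are the vertices of the \emph{exchange graph} $\EG(A)$, and two of them are adjacent when they have exactly $n-1$ summands in common \cite{AIR}. The vertices having a given $\tau$-rigid pair as a summand span a full subgraph, called a \emph{face}. We write $d$ for distance in $\EG(A)$ and $d_F$ for distance in a face $F$.

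\begin{definition}
The graph $\EG(A)$ has the \emph{non-leaving-face property} if, for each face $F$, every shortest path in $\EG(A)$ between two vertices of $F$ lies in $F$.
\end{definition}

This implies that $d_F=d$ on $F$, and it is this consequence which we will disprove.

\subsection{Walls and chambers}

For $\theta\in\R^n$ put $\theta(V)=\sum_i\theta_i\dim V_i$. A module $V$ is \emph{$\theta$-semi-stable} if $\theta(V)=0$ and $\theta(V')\leq0$ for each submodule $V'$ \cite{Ki}. The set of such $\theta$ is a closed cone $\Theta(V)$, the \emph{wall} of $V$. Let $\W$ be the union of the walls of all non-zero modules. The $\theta$-semi-stable modules form an abelian category whose simple objects are bricks, so $\W$ is already the union of the walls of the bricks.

Each $\tau$-rigid pair determines a cone in $\R^n$, spanned by the $g$-vectors of its indecomposable summands. We will need only the following facts about these cones.

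\begin{theorem}[{See \cite{DIJ,BST,As}}]
\label{fan}
The algebra $A$ is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism. In this case the cones of the $\tau$-rigid pairs form a complete simplicial fan in $\R^n$, whose poset of cones is isomorphic to the poset of $\tau$-rigid pairs ordered by summands. The complement of $\W$ is the union of the interiors of the maximal cones.
\end{theorem}

Assume from now on that $A$ has finitely many bricks. We refer to the components of $\R^n-\W$ as \emph{chambers} and identify them with the vertices of $\EG(A)$. Two chambers are adjacent when their closures share a facet. The faces of $\EG(A)$ are precisely the full subgraphs
$$
F(\theta)=\{C \mid \theta\in\overline C\}\qquad(\theta\in\R^n).
$$

\begin{lemma}
\label{local}
Let $\theta\in\R^n$ and let $B$ be a sufficiently small open ball about $\theta$.
\begin{enumerate}
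\item Any brick whose wall meets $B$ is $\theta$-semi-stable.
\item If $\W\cap B$ is contained in a hyperplane then $F(\theta)$ is a vertex or an edge.
\item If $\W$ agrees in $B$ with a finite union of hyperplanes through $\theta$ then $F(\theta)$ is the graph of regions of this arrangement. In particular, the distance in $F(\theta)$ between two chambers is the number of these hyperplanes which separate them in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part holds because there are finitely many bricks and their walls are closed. In the second part at most two chambers meet $B$. A cone of codimension $c$ in a complete fan lies in at least $c+1$ maximal cones, so $\theta$ is in the relative interior of a cone of codimension $0$ or $1$. For the third part, the chambers meeting $B$ are those of $F(\theta)$. They are convex, so their intersections with $B$ are exactly the components of $B-\W$. The intersection of the closures of two of them is a convex set containing $\theta$, so it has codimension one if and only if its intersection with $B$ does. The formula for the distance holds in any hyperplane arrangement.
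\end{proof}

\section{Examples}

In both examples we choose a weight near which $\W$ is a hyperplane arrangement, and a pair of opposite chambers there. Lemma~\ref{local} gives their distance in the corresponding face. The work lies in finding a shorter route elsewhere.

\subsection{Algebras with three simples}
\label{sec three}

Fix $N\geq1$. Consider the quiver with vertices $1,2,3$, arrows
$$
\alpha:1\to2,\qquad\beta:2\to3,\qquad\gamma:1\to3,
$$
and loops $t_1,\ldots,t_{N-1}$ at the vertex $2$. Let $\Lambda_N$ be the quotient of the path algebra by all paths of length at least two which are not \emph{proper} subpaths of
$$
\beta\,t_{N-1}\cdots t_1\,\alpha .
$$
This is a finite-dimensional monomial algebra. Set $a_i=t_{i-1}\cdots t_1\alpha$ for $1\leq i\leq N$, so that $a_1=\alpha$. Then
\begin{equation}
\label{relations}
t_ia_i=a_{i+1},\qquad t_ia_l=0\ \ (l\neq i),\qquad\beta a_l=0\ \ (1\leq l\leq N).
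\end{equation}
For a module $V$ and a subspace $L\subset V_1$ write $U(L)=\sum_ia_iL\subset V_2$. By (\ref{relations}) this subspace is preserved by the loops and killed by $\beta$.

There is an anti-automorphism of $\Lambda_N$ which exchanges $1$ with $3$, $\alpha$ with $\beta$ and $t_i$ with $t_{N-i}$. Combined with vector space duality it gives a duality $V\mapsto V^*$ of the module category. The module $V$ is $\theta$-semi-stable if and only if $V^*$ is semi-stable for $(-\theta_3,-\theta_2,-\theta_1)$.

For $0\leq i\leq N$ let $X_i$ be the quotient of the projective cover of $S_1$ by the span of the paths $a_l$ with $l>i$. It has dimension vector $(1,i,1)$. It is generated by its one-dimensional space at the vertex $1$, and is therefore a brick. Note that $X_0^*\cong X_0$.

\begin{proposition}
\label{bricks}
The algebra $\Lambda_N$ has finitely many bricks. Those on which $\gamma$ is bijective are $S_2$, $X_0$, and the $X_i$ and $X_i^*$ for $1\leq i\leq N$.
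\end{proposition}
\begin{proof}
Let $V$ be a brick which is not simple. It cannot have $S_2$ both as a submodule and as a quotient. Now $U(V_1)$ is a submodule and $V_2/U(V_1)$ is a quotient, each supported at the vertex $2$. So if $\alpha\neq0$ on $V$ then $V_2=U(V_1)$, and hence $\beta=0$. Replacing $V$ by $V^*$ if necessary, we may therefore assume that $\beta=0$. Then $V_2$ is itself a submodule, and the same reasoning shows that $V_2=U(V_1)$. Furthermore $\gamma$ is surjective, because a complement to its image would be a direct summand. Thus $V$ is generated by $V_1\neq0$, and is determined by the subspaces $\ker\gamma\subset V_1$ and
$$
Z=\Big\{(v_1,\ldots,v_N)\in V_1^N\ \Big|\ \sum_l a_lv_l=0\Big\}.
$$
By (\ref{relations}), any linear endomorphism of $V_1$ which preserves both $\ker\gamma$ and $Z$ extends uniquely to an endomorphism of $V$.

Put $K_l=\ker a_{l+1}$ for $0\leq l<N$, and complete these to a chain
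$$
0=K_{-1}\subset K_0\subset\cdots\subset K_N=V_1.
$$
Applying $t_l$ to the equation defining $Z$ we find that
\begin{equation}
\label{entries}
(v_1,\ldots,v_N)\in Z\ \Longrightarrow\ v_l\in K_l\ \text{ for all } l.
\end{equation}
Suppose that $L=K_j$ is neither $0$ nor $V_1$. Let $\phi$ be an endomorphism of $V_1$ with $\phi(V_1)\subset L\subset\ker\phi$, and let $(v_l)\in Z$. For $l\leq j$ we have $\phi v_l=0$ by (\ref{entries}), and for $l>j$ we have $\phi v_l\in K_{l-1}=\ker a_l$. Hence $\phi$ preserves $Z$. If $L\cap\ker\gamma\neq0$ we can choose $\phi\neq0$ with image in this intersection. If $L+\ker\gamma\neq V_1$ we can choose $\phi\neq0$ vanishing on this sum. Either way $\phi$ preserves $\ker\gamma$ and gives a non-zero nilpotent endomorphism of $V$, which is impossible. Therefore
$$
V_1=L\oplus\ker\gamma.
$$
This determines the dimension of $L$, so the chain contains at most one subspace other than $0$ and $V_1$.

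First suppose it contains none, so that $K_{i-1}=0$ and $K_i=V_1$ for some $0\leq i\leq N$. Then $a_l$ is injective for $l\leq i$ and zero for $l>i$, and (\ref{entries}) gives $Z=0^i\oplus V_1^{N-i}$. Every endomorphism of $V_1$ preserves $Z$, so every one which preserves $\ker\gamma$ must be scalar. Hence $\dim V_1=1$, and $V$ is either $X_i$ or its quotient by $S_3$.

Otherwise there are $0\leq i<j\leq N$ such that $K_l$ is $0$ for $l<i$, is $L$ for $i\leq l<j$, and is $V_1$ for $l\geq j$. Here $V_1=L\oplus L'$ with $L'=\ker\gamma$, and both summands are non-zero. By (\ref{entries}), $Z$ consists of the tuples satisfying
$$
v_l=0\ \ (l<i),\qquad v_l\in L\ \ (i\leq l<j),\qquad a_iv_i+a_jv_j=0,
$$
where the term $a_iv_i$ is omitted if $i=0$. Let
$$
G=\{(v,v')\in L\oplus L'\mid a_iv+a_jv'=0\}
$$
if $i>0$, and $G=0$ if $i=0$. Since $a_i$ is injective and $\ker a_j=L$, this is the graph of an isomorphism between a subspace of $L$ and a subspace of $L'$. Any endomorphism of $V_1$ preserving $L$, $L'$ and $G$ extends to $V$. Choosing bases of $L$ and $L'$ adapted to $G$, we see that $V$ is decomposable unless $L$, $L'$ and $G$ are all one-dimensional. In that case $V$ is determined up to isomorphism by $(i,j)$, and $\gamma$ is not injective. Both assertions follow.
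\end{proof}

So $\Lambda_N$ is $\tau$-tilting finite and Lemma~\ref{local} applies. We consider the face determined by the weight $\theta^0=(1,0,-1)$. It is convenient to write
$$
x=\theta_1+\theta_3\qquad\text{and}\qquad y=\theta_2 .
$$

\begin{lemma}
\label{polygon}
Near $\theta^0$ the set $\W$ is the union of the $N+2$ planes $y=0$ and $x+iy=0$ for $0\leq i\leq N$. In particular $F(\theta^0)$ is a cycle of length $2N+4$.
\end{lemma}
\begin{proof}
Let $V$ be a $\theta^0$-semi-stable brick. The submodule $(\ker\gamma,U(\ker\gamma),0)$ shows that $\gamma$ is injective, and $\theta^0(V)=0$ then shows that it is bijective. So we need only find the walls of the bricks listed in Proposition~\ref{bricks}.

The wall of $S_2$ is the plane $y=0$. A proper submodule of $X_i$ vanishes at the vertex $1$, and the dimension vectors which occur are $(0,l,0)$ and $(0,l,1)$ for $0\leq l\leq i$. Near $\theta^0$ we have $\theta_3<0$. Hence $\Theta(X_0)$ is given there by $x=0$, and for $i\geq1$ the wall $\Theta(X_i)$ is given by $x+iy=0$ and $y\leq0$. Duality fixes $\theta^0$ and changes the signs of $x$ and $y$, so $\Theta(X_i^*)$ supplies the other half of this plane.
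\end{proof}

Next we examine the whole of the plane $P=\{\theta_2=0\}$, which is the wall of $S_2$. In the coordinates $(\theta_1,\theta_3)$ on $P$ let $r_0,\ldots,r_4$ be the rays through
$$
(1,-1),\quad(0,-1),\quad(-1,0),\quad(0,1),\quad(1,0)
$$
respectively, and put $r_5=r_0$. For $1\leq i\leq5$ let $\Sigma_i$ be the open sector between $r_{i-1}$ and $r_i$.

\begin{lemma}
\label{plane}
Near any point of $\Sigma_i$ the set $\W$ coincides with $P$. So there are chambers $C_i^+$ and $C_i^-$ which border the whole of $\Sigma_i$ on the sides $\theta_2>0$ and $\theta_2<0$ respectively, and these two are adjacent. Moreover, each of the pairs
$$
\{C_1^+,C_2^+\},\qquad\{C_2^-,C_3^-\},\qquad\{C_3^+,C_4^+\},\qquad\{C_4^-,C_5^-\}
$$
is an edge of $\EG(\Lambda_N)$.
\end{lemma}
\begin{proof}
Let $\theta\in P$ and let $V$ be $\theta$-semi-stable. If $L_1\subset V_1$ and $L_3\subset V_3$ satisfy $\gamma L_1\subset L_3$ then $(L_1,U(L_1),L_3)$ is a submodule. Hence $\gamma:V_1\to V_3$ is semi-stable for $(\theta_1,\theta_3)$ as a representation of the quiver $1\to3$. That quiver has three bricks, and the union of their walls is $r_0\cup\cdots\cup r_4$. So if $\theta\in\Sigma_i$ then $V$ is supported at the vertex $2$. By Lemma~\ref{local}, $\W$ coincides with $P$ near $\theta$ and the chambers on its two sides are adjacent. They depend locally constantly on $\theta$, and $\Sigma_i$ is connected.

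Now let $\theta$ be a non-zero point of $r_1$ or $r_3$, so that $\theta_1=\theta_2=0$ and $\theta_3\neq0$. A brick $V$ whose wall passes sufficiently near $\theta$ is $\theta$-semi-stable, and so has $V_3=0$. Then $V_2$ is a submodule. If $V$ is semi-stable for a weight whose second coordinate is positive it follows that $V_2=0$, i.e.\ that $V=S_1$. Thus near $\theta$, and in the open half-space $\theta_2>0$, the only wall is the plane $\theta_1=0$. The chambers on its two sides are $C_1^+$ and $C_2^+$ in the case of $r_1$, and $C_3^+$ and $C_4^+$ in the case of $r_3$. They are adjacent by Lemma~\ref{local}.

The rays $r_2$ and $r_4$ are dealt with dually. There $V_1=0$, so that $V_2$ is a quotient, and the only wall nearby in the half-space $\theta_2<0$ is that of $S_3$.
\end{proof}

\begin{theorem}
\label{three}
The algebra $\Lambda_N$ is $\tau$-tilting finite and has three simple modules. The face $F=F(\theta^0)$ of $\EG(\Lambda_N)$ contains vertices $C$ and $C'$ with
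$$
d_F(C,C')=N+2\qquad\text{and}\qquad d(C,C')\leq7 .
$$
In particular, when $N\geq6$ every geodesic from $C$ to $C'$ leaves $F$.
\end{theorem}
\begin{proof}
Take $C=C_1^+$ and $C'=C_5^-$. The point $\theta^0$ lies on $r_0$, which bounds both $\Sigma_1$ and $\Sigma_5$, so these chambers belong to $F$. Near $\theta^0$ the first borders the half-plane $\{y=0,\ x<0\}$ on the side $y>0$, and the second borders $\{y=0,\ x>0\}$ on the side $y<0$. They are therefore opposite regions of the arrangement in Lemma~\ref{polygon}, and $d_F(C,C')=N+2$. On the other hand, by Lemma~\ref{plane},
$$
C_1^+,\ C_2^+,\ C_2^-,\ C_3^-,\ C_3^+,\ C_4^+,\ C_4^-,\ C_5^-
$$
is a path of length $7$.
\end{proof}

The usual way to prove the non-leaving-face property, going back to \cite{STT}, is to construct a retraction onto each face which takes adjacent vertices to equal or adjacent ones. Bongartz completion plays this role for cluster algebras \cite{FGL}. For algebras in general no retraction can satisfy even a uniform Lipschitz bound.

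\begin{corollary}
Any map from the vertices of $\EG(\Lambda_N)$ to those of $F$ which is the identity on $F$ takes the ends of some edge to vertices at distance at least $(N+2)/7$ in $F$.
\end{corollary}
\begin{proof}
Apply the map to the above path and use the triangle inequality.
\end{proof}

\subsection{Gentle algebras}
\label{sec gentle}

The previous example relies on a large local algebra at one vertex to produce a large polygon. We now show that the property can fail even when there are finitely many indecomposable modules, none of which has a repeated composition factor.

Fix $n$ and refer to the integers $1,\ldots,n+1$ as \emph{points}. Choose a set $D\subset\{2,\ldots,n\}$ of points, to be called \emph{separators}. Let $\Gamma(n,D)$ be the algebra with vertices $1,\ldots,n$, arrows
$$
f_r:r-1\to r\quad(2\leq r\leq n),\qquad g_r:r\to r-1\quad(2\leq r\leq n,\ r\notin D),
$$
and relations $f_rg_r=0=g_rf_r$. It helps to picture the vertex $i$ as lying between the points $i$ and $i+1$. The algebra is gentle. The relations prevent a string from turning back on itself, so there are no bands. By the classification in \cite{BR}, an indecomposable module is thus specified by two points $p<q$ together with a choice, for each point $r$ strictly between them, of one of the available arrows $f_r$ and $g_r$. The module is one-dimensional at the vertices $p,\ldots,q-1$ and zero elsewhere, and the chosen arrows are the only ones which act non-trivially. We say that it \emph{joins} $p$ to $q$. In particular $\Gamma(n,D)$ is representation-finite.

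For $D=\emptyset$ this is the algebra used in \cite{BCZ} to realise the weak order on the symmetric group. In general its torsion classes form a lattice quotient of the weak order \cite{DIRRT}, and its fan is one of the permutree fans of Pilaud and Pons \cite{PP}. The next lemma is therefore known in other language, but the proof is short and we include it. We describe weights by vectors $z\in\R^{n+1}$, taken modulo constant vectors, with $\theta_i=z_i-z_{i+1}$.

\begin{lemma}
\label{strings}
There is a $z$-semi-stable indecomposable module joining $p$ to $q$ if and only if $z_p=z_q$ and $z_s\leq z_p$ for every separator $s$ with $p<s<q$.
\end{lemma}
\begin{proof}
A module joining $p$ to $q$ has weight $z_p-z_q$. Its submodules are direct sums of segments. The segment joining $r$ to $r'$ is a submodule precisely when $r=p$ or $f_r$ is chosen, and $r'=q$ or $g_{r'}$ is chosen. It has weight $z_r-z_{r'}$. Hence the module is semi-stable if and only if $z_p=z_q$, with $z_r\leq z_p$ wherever $f_r$ is chosen and $z_r\geq z_p$ wherever $g_r$ is chosen. At a separator we must choose $f_r$. At any other point one of the two choices will do.
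\end{proof}

So $\W$ is contained in the union of the hyperplanes $z_p=z_q$. By a \emph{word} we mean a list $w$ of all the points in some order. The weights for which $z$ strictly decreases along $w$ form a region of this arrangement, and lie in a single chamber $C(w)$. A \emph{swap} interchanges two consecutive letters $p$ and $q$ of a word. We say that it is \emph{screened} by a separator $s$ if $s$ lies strictly between $p$ and $q$ as an integer and precedes both in the word.

\begin{lemma}
\label{swap}
If $w$ and $w'$ differ by a swap then $C(w)$ and $C(w')$ are equal or adjacent. They are equal if the swap is screened.
\end{lemma}
\begin{proof}
Choose $z$ in the relative interior of the common facet of the two regions. Then $z_p=z_q$ is the only coincidence between its coordinates, so the first claim follows from Lemma~\ref{local}. If the swap is screened by $s$ then $z_s>z_p$, and $z\notin\W$ by Lemma~\ref{strings}.
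\end{proof}

Accordingly we define the \emph{cost} of a sequence of swaps to be the number which are not screened. It bounds the distance between the initial and final chambers.

For $m\geq2$ let $\Gamma_m=\Gamma(2m-2,\{2,4,\ldots,2m-2\})$. Denote the odd points by $u_i=2i-1$ and the separators by $s_i=2i$, so that
$$
u_1<s_1<u_2<\cdots<s_{m-1}<u_m .
$$

\begin{theorem}
\label{gentle}
The graph $\EG(\Gamma_m)$ has a face $F$ containing vertices $C$ and $C'$ with
$$
d_F(C,C')=\binom m2\qquad\text{and}\qquad d(C,C')\leq8m-12 .
$$
In particular the non-leaving-face property fails when $m\geq16$. Furthermore, the diameter of $\EG(\Gamma_m)$ is at most $4(m-1)\lceil\log_2m\rceil$.
\end{theorem}
\begin{proof}
Define $z^0$ by $z^0_{u_i}=0$ and $z^0_{s_i}=i-m$, and let $F=F(z^0)$. By Lemma~\ref{strings}, near $z^0$ the set $\W$ is the union of the $\binom m2$ hyperplanes $z_{u_i}=z_{u_j}$. The chambers
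$$
C=C(u_1\cdots u_m\;s_{m-1}\cdots s_1),\qquad C'=C(u_m\cdots u_1\;s_{m-1}\cdots s_1)
$$
belong to $F$ and are separated there by all of these hyperplanes. Hence $d_F(C,C')=\binom m2$.

For $1\leq i\leq m$ consider the word
$$
w_i=(u_1\cdots u_i)\,(s_i\cdots s_{m-1})\,(s_{i-1}\cdots s_1)\,(u_{i+1}\cdots u_m),
$$
in which the indices decrease in the third bracket and increase in the others. Let $w_0=s_1\cdots s_{m-1}\,u_1\cdots u_m$. Note that $C=C(w_m)$. When $1<i<m$ we pass from $w_i$ to $w_{i-1}$ in two moves.
\begin{enumerate}
\item Move $s_{i-1}$ to the left past $s_{m-1},\ldots,s_{i+1}$, and then past $s_i$ and $u_i$. All but the last two swaps are screened by $s_i$.
\item Move $u_i$ to the right past $s_i$, then past $s_{i+1},\ldots,s_{m-1}$, and then past $s_{i-2},\ldots,s_1$. The second group of swaps is screened by $s_i$ and the third by $s_{i-1}$.
\end{enumerate}
The cost is at most $3$. To pass from $w_m$ to $w_{m-1}$ move $u_m$ to the end; all swaps but the first are screened by $s_{m-1}$. To pass from $w_1$ to $w_0$ move $u_1$ past the separators; all swaps but the first are screened by $s_1$. Altogether we reach $w_0$ from $w_m$ at a cost of at most $3m-4$. The definition of screening is invariant under the reflection $r\mapsto2m-r$ of the points. So the same bound applies to the passage between
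$$
w_0'=s_{m-1}\cdots s_1\;u_m\cdots u_1\qquad\text{and}\qquad w_m'=u_m\cdots u_1\;s_1\cdots s_{m-1}.
$$

A block $s_1\cdots s_{m-1}$ of consecutive letters can be reversed at a cost of at most $m-2$. Indeed, for $j=2,\ldots,m-1$ in turn move $s_j$ to the front of the block; every swap except the last is screened by $s_{j-1}$. One such reversal takes $w_m'$ to the word defining $C'$. Another takes $w_0$ to $s_{m-1}\cdots s_1\,u_1\cdots u_m$, and from there we reach $w_0'$ at no cost, because any two of the $u_i$ have a separator between them. Therefore
$$
d(C,C')\leq2(3m-4)+2(m-2)=8m-12 .
$$

To bound the diameter, start from any word and bring the separators to the front in a number of rounds. At the start of a round, those already moved form an initial segment of the word and cut the remaining points into intervals. Take the intervals which contain separators in increasing order. For each one, move its median separator (the smaller, if there are two) to the left until it immediately follows those moved before. Swaps with letters from other intervals are screened, so a round costs at most $2m-2$. After $\lceil\log_2m\rceil$ rounds all $m-1$ separators are at the front, in an order independent of the original word, and the $u_i$ can be sorted at no cost. Every chamber is of the form $C(w)$, so every chamber is within $(2m-2)\lceil\log_2m\rceil$ of a fixed one.
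\end{proof}

\begin{remark}
If we merely want the property to fail then nine simples suffice. In $\Gamma(9,\{5\})$ consider the words
$$
1,2,3,4,\ 6,7,8,9,10,\ 5\qquad\text{and}\qquad6,7,8,9,10,\ 1,2,3,4,\ 5 .
$$
Their chambers lie in the face of the weight with $z_5=-1$ and all other coordinates zero, and are at distance $4\cdot5=20$ there. Moving $5$ to the front, exchanging the two blocks and moving $5$ back costs at most $9+0+9=18$.
\end{remark}

In contrast to \S\ref{sec three}, the distortion of faces is now under control, and Theorem~\ref{gentle} attains the largest possible order of growth.

\begin{proposition}
\label{upper}
If $C$ and $C'$ lie in a face $F$ of $\EG(\Gamma(n,D))$, and $d(C,C')=\ell$, then $d_F(C,C')\leq\binom{\ell+1}2$.
\end{proposition}
\begin{proof}
Each step along a path replaces a single ray of a maximal cone, so the cone $\sigma=\overline C\cap\overline{C'}$ has codimension at most $\ell$. Choose $z$ in its relative interior, lying only on those hyperplanes $z_p=z_q$ which contain $\sigma$. Then $F(z)\subset F$. Group the points according to the value of $z$, and let $n_1,n_2,\ldots$ be the sizes of the groups. We have $\sum_j(n_j-1)\leq\ell$, and hence
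$$
\sum_j\binom{n_j}2\leq\binom{\ell+1}2 .
$$
Since $z$ is in the closures of both chambers, we can write $C=C(w)$ and $C'=C(w')$ for words along which $z$ is weakly decreasing. These differ only by permutations within the groups. They are therefore connected by at most $\sum_j\binom{n_j}2$ swaps through words of the same kind. The corresponding chambers all lie in $F(z)$, and the result follows from Lemma~\ref{swap}.
\end{proof}

Both families have oriented cycles in their quivers. The arguments above do not decide whether the non-leaving-face property holds for $\tau$-tilting finite algebras with acyclic quiver, nor do they determine the least number of simples in a gentle counterexample.

\end{document}
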